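# A product-resolvent formula for commuting Macdonald Lax operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mickler showed that the resolvent of the Nazarov–Sklyanin Lax operator, applied to a product of two eigenvectors, has a factorized value at the zero alphabet. We prove a factorized formula for the joint resolvent of any number $m$ of commuting Lax operators, with two further free parameters. The eigenvectors are the $m$-symmetric Macdonald functions. Mickler's formula, his two-parameter identity and the Macdonald version of the AFLT formula are special cases. We also give a Lax-operator proof of the two-parameter identity, which Mickler left open. As applications we obtain a nonsymmetric AFLT integral and a factorized Pieri rule, in every degree, for nonsymmetric Macdonald polynomials.

## 1. Introduction

Let $\mathbb F=\mathbb Q(q,t)$, let $\Lambda=\mathbb F[p_1,p_2,\dots]$ be the ring of symmetric functions in $x_1,x_2,\dots$, and let $J_\mu$ be the integral Macdonald functions. Boxes $b=(i,j)$ are indexed from zero and have content $[b]=t^iq^{-j}$. The letters $u,v,w$ are indeterminates, and scalars are extended as needed. Put

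$$
r(a)=\frac1{1-a/u},\qquad \psi(a)=\frac{1-ta/u}{1-a/u},\qquad
T_{\mu\star\nu}(u)=\prod_{b\in\mu,\ b'\in\nu}\frac{\psi([b][b']/q)}{\psi([b][b'])}.
$$

### 1.1. Known results

Building on Nazarov and Sklyanin [NS1], Mickler [M1] studied a Lax operator $\mathbf L$ on $\Lambda[x_1]$. His auxiliary variable $z^{-1}$ is our $x_1$. The operator has an eigenbasis $\Psi_\mu^s$, indexed by partitions $\mu$ and their addable corners $s$, with eigenvalues $[s]$. His product-resolvent formula [M1, Theorem 1.2] is

$$
\pi_\infty(u-\mathbf L)^{-1}\big(\Psi_\mu^s\Psi_\nu^{s'}\big)=\frac{T_{\mu\star\nu}(u)}{u-[s][s']}\,\pi_\infty\big(\Psi_\mu^s\Psi_\nu^{s'}\big),\tag{1.1}
$$

where $\pi_\infty$ sets every $p_k$ to zero.

Let $\epsilon_v(p_k)=(1-v^k)/(1-t^k)$, so that $\epsilon_v(J_\mu)=\prod_{b=(i,j)\in\mu}t^i(1-v/[b])$. Define a linear functional by $\kappa_{u,v}(J_\mu)=\epsilon_u(J_\mu)\epsilon_v(J_\mu)/\epsilon_{uv}(J_\mu)$. Mickler's two-parameter identity [M1, Theorem 1.3] is

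$$
\kappa_{u,v}(J_\mu J_\nu)=\kappa_{u,v}(J_\mu)\,\kappa_{u,v}(J_\nu)\,T_{\mu\star\nu}(uv).\tag{1.2}
$$

He deduces it from a formula of Warnaar [W] and leaves a Lax-operator proof open. The sequel [M2] constructs Lax operators for generalized Macdonald functions. Its main results concern those operators and their spectra rather than products of eigenvectors.

For symmetric functions, more than (1.2) is known. Identity (1.2) is a $q$-analogue of the Hua–Kadell integral [K1]. The AFLT integral [AFLT] adds a parameter to that integral, and Albion, Rains and Warnaar [ARW] proved its Macdonald, elliptic and $A_n$ versions. Huang, Jiang and Zhou [HJZ] recently obtained a two-component version, under restrictions on the partitions. Selberg-type integrals of a *single* nonsymmetric polynomial are due to Baker and Forrester [BF] and Marshall [Ma].

### 1.2. The main theorem

Let $V_m=\Lambda[x_1,\dots,x_m]$, the ring of functions symmetric in $x_{m+1},x_{m+2},\dots$. It has a basis of $m$-symmetric Macdonald functions $P_A$, due to Lapointe and Goodberry [La, G, CL]. Here $A=(a_1,\dots,a_m;\lambda)$, where the $a_i$ are nonnegative integers and $\lambda$ is a partition. The *shape* of $A$ is the partition obtained by sorting all its entries.

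For a composition $\eta$, let $\eta^+$ be its decreasing rearrangement and put

$$
s_i(\eta)=q^{-\eta_i}\,t^{\#\{j:\ \eta_j>\eta_i\}+\#\{j<i:\ \eta_j=\eta_i\}}.
$$

Reading $A$ as a composition, write $s(A)=(s_1(A),\dots,s_m(A))$. The first $m$ inverse Cherednik operators $L_1,\dots,L_m$ act on $V_m$, with $L_iP_A=s_i(A)P_A$. These are our commuting Lax operators. For $m=1$ we have $L_1=\mathbf L$, and the $P_A$ are the $\Psi^s_\mu$ up to scalars (Section 5).

Let $K_i$ exchange $x_i$ and $x_{i+1}$, and put

$$
H_i=1+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(K_i-1),\qquad
W_m=H_1(H_2H_1)\cdots(H_{m-1}\cdots H_1).
$$

Thus $W_0=W_1=1$, and at $t=1$ the operator $W_m$ reverses $x_1,\dots,x_m$.

Extend $\epsilon_v$ to a ring homomorphism on $V_m$ by $x_i\mapsto t^{i-1}$. Define a linear functional $\theta_{v,w}$, and a ring automorphism $\sigma_{v,w}$ fixing $x_1,\dots,x_m$, by

$$
\theta_{v,w}(P_A)=\epsilon_v(P_A)\prod_{b\in\operatorname{shape}(A)}\frac{u-w[b]}{u-[b]},\qquad
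\sigma_{v,w}(p_k)=p_k+\frac{v^k-w^k}{1-t^k}.
$$

Finally, with $i,j\ge1$, put

$$
R_m(x;y)=\prod_{i+j\le m}\psi(x_iy_j)\prod_{i+j=m+1}r(x_iy_j).
$$

**Theorem 1.** *For every $m\ge0$ and all $A,B$, of shapes $\mu,\nu$,*

$$
\theta_{v,w}\left(\prod_{i=1}^m\Big(1-\frac{L_i}{u}\Big)^{-1}\big(P_A\cdot\sigma_{v,w}W_mP_B\big)\right)
=\theta_{v,w}(P_A)\,\theta_{w,v}(P_B)\,T_{\mu\star\nu}(u)\,R_m\big(s(A);s(B)\big).\tag{1.3}
$$

The right side is fully factorized, since $\epsilon_v(P_A)$ has a product formula [CL]. For Mickler's operator the theorem reads as follows.

**Corollary 2.** *For all partitions $\mu,\nu$ with addable corners $s,s'$,*

$$
\theta_{v,w}\Big((u-\mathbf L)^{-1}\big(\Psi_\mu^s\cdot\sigma_{v,w}\Psi_\nu^{s'}\big)\Big)
=\frac{T_{\mu\star\nu}(u)}{u-[s][s']}\,\theta_{v,w}(\Psi_\mu^s)\,\theta_{w,v}(\Psi_\nu^{s'}).
$$

### 1.3. What is new

The following cases of Theorem 1 were known.

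* The case $m=1$, $v=w=1$ is (1.1). Indeed $\sigma_{1,1}=1$, and $\theta_{1,1}=\epsilon_1$ is $\pi_\infty$ followed by $x_1\mapsto1$.
* The case $m=0$, $v=w$ is (1.2), because $\theta_{v,v}(J_\mu)=v^{|\mu|}\kappa_{u/v,v}(J_\mu)$.
* The case $m=0$ with general $v,w$ is an algebraic form of the Macdonald AFLT integral of [ARW].

To my knowledge, Theorem 1 is new for $m=1$ with general $v,w$, and for all $m\ge2$, even at $v=w=1$. Its proof uses none of the known cases. We also prove three further results.

* Section 5.2 proves the case $m=0$ from the spectral theory of $\mathbf L$ alone. This settles Mickler's open problem.
* Theorem 3 extends the AFLT integral to two partially symmetric, or fully nonsymmetric, Jack polynomials.
* Theorem 4 is a factorized Pieri rule in every degree for nonsymmetric Macdonald polynomials in $n$ variables. The factorized rules I know of treat multiplication by $x_i$, $e_1$ and $e_{n-1}$ [FM, B1]. For general $e_k$, the coefficients in [B2] are given by sums.

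The kernel in our proof is that of Mimachi and Noumi [MN], in the partially symmetric form of Concha and Lapointe [CL]. The idea of evaluating Cauchy kernels at spectral points to obtain Selberg-type formulas comes from [W, ARW]. Our method is to define bilinear forms by the right side of (1.3), and then show that multiplication operators pass from one argument to the other. For symmetric multipliers at level $m$, this is deduced from multiplication by $x_{m+1}$ at level $m+1$.

## 2. Hecke and Cherednik operators

On $\mathbb F[x_1,\dots,x_N]$ put $\rho f=f(x_2,\dots,x_N,x_1/q)$ and

$$
L_1=\rho H_{N-1}\cdots H_1,\qquad L_{i+1}=tH_i^{-1}L_iH_i^{-1},\qquad
\Phi_m=H_{m-1}^{-1}\cdots H_1^{-1}x_1.
$$

We use the following standard facts from [CL, §§2 and 4]. In the notation of that paper, $H_i=tT_i^{-1}$, $L_i=Y_i^{-1}$ and $\rho=\omega^{-1}$.

**(F1)** The $H_i$ satisfy the braid relations, $(H_i-1)(H_i+t)=0$ and $H_ix_{i+1}H_i=tx_i$. The operator $H_i$ commutes with multiplication by polynomials symmetric in $x_i,x_{i+1}$. In particular,

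$$
\Phi_m=t^{1-m}x_mH_{m-1}\cdots H_1=H_m\cdots H_{N-1}\Phi_N.\tag{2.1}
$$

**(F2)** The $L_i$ commute and act triangularly on monomials. The operator $H_i$ commutes with polynomials in $L_1,\dots,L_N$ that are symmetric in $L_i,L_{i+1}$. The monic nonsymmetric Macdonald polynomials $E_\eta$ form a basis, with $L_iE_\eta=s_i(\eta)E_\eta$. Moreover, $\Phi_NE_\eta$ is a nonzero multiple of $E_{(\eta_2,\dots,\eta_N,\eta_1+1)}$, whose eigenvalues are $(s_2(\eta),\dots,s_N(\eta),s_1(\eta)/q)$.

**(F3)** Let $A=(a_1,\dots,a_m;\lambda)$ and $N\ge m$. The restriction of $P_A$ to $N$ variables vanishes if $N<m+\ell(\lambda)$. Otherwise it is a nonzero multiple of the Hecke symmetrization of $E_\eta$ in $x_{m+1},\dots,x_N$. Here $\eta$ is any composition that begins with $a_1,\dots,a_m$ and whose remaining entries rearrange to $\lambda$. Hence $F(L)P_A=F(s(\eta))P_A$ for every polynomial $F$ symmetric in its last $N-m$ arguments. For $m=0$, the $P_A$ are the usual Macdonald polynomials.

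If $\eta^+=\mu$, the entries of $s(\eta)$ are a permutation of the numbers $q^{-\mu_i}t^{i-1}$. Therefore

$$
p_k(s(\eta))=\frac{1-t^{Nk}}{1-t^k}+(q^{-k}-1)\sum_{b\in\mu}[b]^k.\tag{2.2}
$$

Let $\operatorname{ev}(f)=f(1,t,\dots,t^{N-1})$, and let $\{F,f\}=\operatorname{ev}(F(L_1,\dots,L_N)f)$ be Cherednik's evaluation pairing [C]. We include a proof of its basic property to fix conventions.

**Lemma 2.1.** *We have $\{F,H_if\}=\{H_iF,f\}$ and $\{F,\Phi_Nf\}=\{\rho F,f\}$.*

*Proof.* At the evaluation point, $tx_i=x_{i+1}$ and $x_1=1$. So $\operatorname{ev}\circ H_i=\operatorname{ev}\circ\Phi_N=\operatorname{ev}$. By (F2), $F(L)\Phi_N=\Phi_N\,(\rho F)(L)$, which gives the second identity.

For the first, write $F=F_0+x_iF_1$ with $F_0,F_1$ symmetric in $x_i,x_{i+1}$. By (F2) it suffices to treat $F=1$, which is clear, and $F=x_i$. In the latter case, the quadratic relation gives $L_iH_i=H_iL_{i+1}+(1-t)L_i$, while $H_i(x_i)=x_{i+1}+(1-t)x_i$. ∎

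In Sections 2–4, functions of $u$ are expanded as power series in $u^{-1}$, and operators act coefficientwise. The definition of $H_i$ gives

$$
H_i\,r(\xi x_i)=\psi(\xi x_i)\,r(\xi x_{i+1}).\tag{2.3}
$$

**Lemma 2.2.** *Let $\varphi$ be a linear map on $\mathbb F[x_m,\dots,x_N]$ with $\varphi\circ H_i=\varphi$ for $m\le i<N$. Put $d=N-m+1$. Then*

$$
(1-t^d)\,\varphi\big(r(\xi x_m)\big)=\varphi\Big(\prod_{i=m}^N\psi(\xi x_i)-t^d\Big).
$$

*Proof.* Put $f_j=\psi(\xi x_m)\cdots\psi(\xi x_{j-1})\,r(\xi x_j)$. By (2.3), $H_jf_j=f_{j+1}$, so all the $\varphi(f_j)$ are equal. Since $\psi-t=(1-t)r$, telescoping gives

$$
\prod_{i=m}^N\psi(\xi x_i)-t^d=(1-t)\sum_{j=m}^Nt^{N-j}f_j.
$$

Now apply $\varphi$. ∎

## 3. The kernel

Take variables $x=(x_1,\dots,x_M)$ and $y=(y_1,\dots,y_N)$. For $0\le m\le\min(M,N)$ put

$$
\mathcal K_m(x;y)=\Pi(x;y)\,R_m(x;y),\qquad
\Pi(x;y)=\exp\sum_{k\ge1}\frac{q^k(1-t^k)}{k(1-q^k)u^k}\,p_k(x)p_k(y).
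$$

The kernel $\mathcal K_m$ is symmetric in $x_{m+1},\dots,x_M$ and in $y_{m+1},\dots,y_N$. It is also unchanged when $(x,M)$ and $(y,N)$ are exchanged. Superscripts indicate the variables on which an operator acts. From the exponential form,

$$
\rho^x\Pi=\Pi\prod_{j=1}^N\psi(x_1y_j).\tag{3.1}
$$

**Lemma 3.1.** *Let $1\le m\le\min(M,N)$.*

*(a) $H_i^x\mathcal K_m=H^y_{m-i}\mathcal K_m$ for $1\le i<m$.*

*(b) $\rho^xH^x_{M-1}\cdots H^x_m\mathcal K_m=\rho^yH^y_{N-1}\cdots H^y_m\mathcal K_m$.*

*(c) With $\mathcal K'=H_1^x\cdots H^x_{m-1}\mathcal K_{m-1}$,*

$$
\mathcal K_m=r(x_1y_m)\,\mathcal K',\qquad \rho^x\mathcal K_{m-1}=\mathcal K'\prod_{j=m}^N\psi(x_1y_j).
$$

*Proof.* (a) Put $j=m-i$. Up to a factor symmetric both in $x_i,x_{i+1}$ and in $y_j,y_{j+1}$, the kernel is

$$
\psi(x_iy_j)\,r(x_iy_{j+1})\,r(x_{i+1}y_j)
=\frac{(1-tx_iy_j/u)(1-x_{i+1}y_{j+1}/u)}{\prod_{a\in\{i,i+1\}}\prod_{b\in\{j,j+1\}}(1-x_ay_b/u)}.
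$$

The denominator is symmetric in both pairs. So is every term of the numerator except $-(tx_iy_j+x_{i+1}y_{j+1})/u$. Both $H_i^x$ and $H_j^y$ send $tx_iy_j+x_{i+1}y_{j+1}$ to

$$
t\big((1-t)x_iy_j+x_{i+1}y_j+x_iy_{j+1}\big).
$$

(b) Put $\phi_k(\xi)=\psi(\xi x_1)\cdots\psi(\xi x_{k-1})\,r(\xi x_k)$, so that

$$
R_m=\phi_m(y_1)\,\phi_{m-1}(y_2)\cdots\phi_1(y_m).
$$

By (2.3), $H_k^x\phi_k=\phi_{k+1}$. Also, $\phi_k$ is symmetric in $x_i,x_{i+1}$ unless $i\in\{k-1,k\}$. Thus $H^x_{M-1}\cdots H_m^x$ replaces $\phi_m(y_1)$ by $\phi_M(y_1)$ and leaves the other factors alone. By (3.1), the left side of (b) is

$$
\Pi\cdot r(x_1y_1/q)\,\psi(x_1y_1)\prod_{i=2}^M\psi(x_iy_1)\prod_{j=2}^N\psi(x_1y_j)\cdot R_{m-1}(x_2,\dots,x_m;y_2,\dots,y_m).
$$

This is unchanged by exchanging $(x,M)$ and $(y,N)$, so it equals the right side.

(c) Apply $H^x_{m-1},\dots,H^x_1$ in turn to $R_{m-1}=\phi_{m-1}(y_1)\cdots\phi_1(y_{m-1})$. Each raises the index of one factor. The result is $\phi_m(y_1)\cdots\phi_2(y_{m-1})=R_m/r(x_1y_m)$, which gives the first identity. This result also equals

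$$
\prod_{j<m}\psi(x_1y_j)\cdot R_{m-1}(x_2,\dots,x_m;y_1,\dots,y_{m-1}).
$$

The second identity now follows from (3.1). ∎

## 4. Proof of Theorem 1

Write $\mathcal K_m=\sum_\alpha F_\alpha(x)G_\alpha(y)$, with finitely many terms at each order in $u^{-1}$. For $f\in\mathbb F[x]$ and $g\in\mathbb F[y]$, define

$$
\langle f,g\rangle_m=\sum_\alpha\{F_\alpha,f\}\{G_\alpha,g\}\in\mathbb F[[u^{-1}]].
$$

By Lemma 2.1, this form is unchanged when an operator $H_i$ with $i>m$ is applied to either argument. Every statement below has a mirror image, obtained by exchanging $(x,M)$ and $(y,N)$.

### Step 1. Moving the first $m$ variables

For $m\ge1$, Lemma 2.1, Lemma 3.1(a,b) and (2.1) give

$$
\langle H_if,g\rangle_m=\langle f,H_{m-i}g\rangle_m\quad(i<m),\qquad
\langle\Phi_mf,g\rangle_m=\langle f,\Phi_mg\rangle_m.\tag{4.1}
$$

The operator $W_m$ is the Hecke element of the longest permutation in $S_m$. Reversing a reduced word for this permutation and replacing each $i$ by $m-i$ gives another such word. So we may define

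$$
(f,g)_m:=\langle W_m^{-1}f,g\rangle_m=\langle f,W_m^{-1}g\rangle_m.
$$

Since $W_mH_{m-i}=H_iW_m$, we have $(H_if,g)_m=(f,H_ig)_m$ for $i<m$.

Put $U=H_1\cdots H_{m-1}$, so that $x_1=U\Phi_m$. By (4.1),

$$
\langle x_1f,g\rangle_m=\langle f,\Phi_mUg\rangle_m=\langle f,U^{-1}y_1Ug\rangle_m.
$$

Now $W_m=W'U$, where $W'$ is a word in $H_2,\dots,H_{m-1}$ and so commutes with $y_1$. Hence $U^{-1}y_1U=W_m^{-1}y_1W_m$, and $(x_1f,g)_m=(f,y_1g)_m$. Using $x_{i+1}=tH_i^{-1}x_iH_i^{-1}$, we obtain

$$
(x_if,g)_m=(f,y_ig)_m\qquad(1\le i\le m).\tag{4.2}
$$

### Step 2. Lowering the level

*If $1\le m\le\min(M,N)$ and $g$ is symmetric in $y_m,\dots,y_N$, then for every $f$,*

$$
(t^{m-1}-t^N)\,(f,g)_m=\big((x_m-t^N)f,\ g\big)_{m-1}.\tag{4.3}
$$

Both $g$ and $\mathcal K'$ are symmetric in $y_m,\dots,y_N$. By Lemma 2.1, the map $h(y)\mapsto\{\mathcal K'h,g\}$, with the pairing taken in $y$, is invariant under $H_j$ for $j\ge m$. Apply Lemma 2.2 with $\xi=x_1$ and $d=N-m+1$. By Lemma 3.1(c), the two kernels

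$$
(1-t^d)\,\mathcal K_m\qquad\text{and}\qquad \rho^x\mathcal K_{m-1}-t^dH_1^x\cdots H_{m-1}^x\mathcal K_{m-1}
$$

have the same pairing with $g$. Pairing with $f$ and using Lemma 2.1 gives

$$
(1-t^d)\langle f,g\rangle_m=\langle\Phi_Mf,g\rangle_{m-1}-t^d\langle H_{m-1}\cdots H_1f,g\rangle_{m-1}.
$$

The form of level $m-1$ absorbs $H_m,\dots,H_{M-1}$. By (2.1) we may therefore replace $\Phi_M$ by $t^{1-m}x_mH_{m-1}\cdots H_1$. Thus

$$
(t^{m-1}-t^N)\langle f,g\rangle_m=\big\langle(x_m-t^N)H_{m-1}\cdots H_1f,\ g\big\rangle_{m-1}.
$$

Replace $f$ by $W_m^{-1}f$. Since $H_{m-1}\cdots H_1W_m^{-1}=W_{m-1}^{-1}$, which commutes with $x_m$, this gives (4.3).

### Step 3. Moving symmetric functions

Assume $M,N\ge m+1$, and put $v=t^M$, $w=t^N$. Call a polynomial *admissible* if it is symmetric in the variables of index greater than $m$. Let $f,g$ be admissible, and define $Q_k^x$ by

$$
\sum_{k\ge0}Q_k^x\,\xi^k=\prod_{i=m+1}^M\frac{1-t\xi x_i}{1-\xi x_i}.
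$$

Define $Q_k^y$ in the same way. Lemma 2.2, applied to $h\mapsto(hf,g)_m$ in the variables $x_{m+1},\dots,x_M$, gives

$$
(1-vt^{-m})\,(x_{m+1}^kf,g)_m=\big((Q_k^x-\delta_{k0}\,vt^{-m})f,\ g\big)_m.
$$

Combine this with (4.3) at level $m+1$. For every $k\ge0$,

$$
t^{-m}(t^m-v)(t^m-w)\,(x_{m+1}^kf,g)_{m+1}
=\big((Q^x_{k+1}-wQ^x_k+\delta_{k0}\,vwt^{-m})f,\ g\big)_m.
$$

By (4.2), the left side equals its mirror image. The terms containing $\delta_{k0}$ cancel, leaving

$$
\big((Q^x_{k+1}-wQ^x_k)f,\ g\big)_m=\big(f,\ (Q^y_{k+1}-vQ^y_k)g\big)_m.\tag{4.4}
$$

Consider the pairs $(h,h')$ of admissible polynomials such that $(hf,g)_m=(f,h'g)_m$ for all admissible $f,g$. They form an $\mathbb F$-algebra under componentwise operations. By (4.4), this algebra contains the coefficients of the pair of series

$$
\Big((1-w\xi)\sum_kQ_k^x\xi^k,\ \ (1-v\xi)\sum_kQ^y_k\xi^k\Big).
$$

Taking logarithms, we see that it contains

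$$
\Big((1-t^k)\sum_{i>m}x_i^k-w^k,\ \ (1-t^k)\sum_{j>m}y_j^k-v^k\Big)\qquad(k\ge1).
$$

By (4.2) it also contains $(x_i,y_i)$ for $i\le m$. Hence it contains $(\sigma_{v,w}p_k,\,p_k)$ for every $k$. For $f,g\in V_m$, restricted to $M$ and $N$ variables respectively, we conclude that

$$
\langle f,g\rangle_m=(f,W_mg)_m=\langle f\cdot\sigma_{v,w}W_mg,\ 1\rangle_m.\tag{4.5}
$$

### Step 4. Evaluation

Keep $v=t^M$ and $w=t^N$. By (F3), $\langle P_A,P_B\rangle_m$ equals $\epsilon_v(P_A)\epsilon_w(P_B)$ times the value of $\mathcal K_m$ at the two spectral vectors.

Let $\Pi_0$ be the value of $\Pi$ at $x_i=t^{i-1}$, $y_j=t^{j-1}$. Put $c_k=\sum_{b\in\mu}[b]^k$ and $c'_k=\sum_{b\in\nu}[b]^k$. By (2.2), the value of $\Pi/\Pi_0$ at the spectral vectors is

$$
\exp\sum_{k\ge1}\frac{(1-w^k)c_k+(1-v^k)c'_k+(1-t^k)(q^{-k}-1)c_kc'_k}{ku^k}
=T_{\mu\star\nu}(u)\prod_{b\in\mu}\frac{u-w[b]}{u-[b]}\prod_{b\in\nu}\frac{u-v[b]}{u-[b]}.
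$$

So, whenever $0\le m\le\min(M,N)$,

$$
\Pi_0^{-1}\langle P_A,P_B\rangle_m=\theta_{v,w}(P_A)\,\theta_{w,v}(P_B)\,T_{\mu\star\nu}(u)\,R_m(s(A);s(B)).\tag{4.6}
$$

If one of the restrictions vanishes, both sides are zero.

By telescoping, $R_m(x;1,t,\dots,t^{m-1})=\prod_{i\le m}r(x_i)$. Taking $P_B=1$ in (4.6) therefore gives

$$
\Pi_0^{-1}\langle f,1\rangle_m=\theta_{v,w}\Big(\prod_{i=1}^m(1-L_i/u)^{-1}f\Big)\qquad(f\in V_m).\tag{4.7}
$$

Equations (4.5)–(4.7) prove (1.3) at $(v,w)=(t^M,t^N)$ for all $M,N\ge m+1$. Both sides of (1.3) lie in $\mathbb F(u)[v,w]$, so they are equal. ∎

## 5. The Nazarov–Sklyanin operator

### 5.1. Proof of Corollary 2

The relation between Lax and Cherednik operators goes back to [NS2]. We verify the form we need.

Put $Q(\xi)=\sum_kQ_k\xi^k=\prod_i(1-t\xi x_i)/(1-\xi x_i)$, and let $\flat$ denote the substitution $p_k\mapsto p_k+(q^{-k}-1)x_1^k$. By [M1, Definition 3.1], $\mathbf L$ is the $\Lambda$-linear map $x_1^k\mapsto\sum_{j=0}^kQ_{k-j}(tx_1/q)^j$, followed by $\flat$. Equivalently,

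$$
\mathbf L\,\frac h{1-\xi x_1}=\frac{(hQ(\xi))^\flat}{1-t\xi x_1/q}\qquad(h\in\Lambda).
$$

In $N$ variables, (2.3) gives

$$
H_{N-1}\cdots H_1\frac{h}{1-\xi x_1}=\frac{hQ(\xi)}{1-t\xi x_N}.
$$

Applying $\rho$ shows that $L_1=\mathbf L$ on $V_1$.

By (F3), $J_\mu$ is a combination of the $P_A\in V_1$ of shape $\mu$. Their eigenvalues $s_1(A)$ are the contents of the addable corners of $\mu$, each occurring once. The eigenvector $\Psi_\mu^s$ lies in $\mathbb F[\mathbf L]J_\mu$ by [M1, Proposition 3.13]. It is therefore a multiple of the $P_A$ of shape $\mu$ with $s_1(A)=[s]$. Corollary 2 is now the case $m=1$ of Theorem 1. ∎

### 5.2. A Lax-operator proof of the two-parameter identity

We prove, without Hecke operators or finitely many variables, that

$$
\theta_{v,w}(J_\mu\cdot\sigma_{v,w}J_\nu)=\theta_{v,w}(J_\mu)\,\theta_{w,v}(J_\nu)\,T_{\mu\star\nu}(u).\tag{5.1}
$$

The case $v=w$ is (1.2).

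In scalar expressions we write a corner in place of its content. Let $\pi_0:\Lambda[x_1]\to\Lambda$ take the constant term in $x_1$, and let $D$ be the $\Lambda$-linear map $x_1^k\mapsto Q_k$. Put $S_\mu(\xi)=T_{\mu\star(1)}(\xi)$.

We use the following facts from [M1, Lemmas 3.4, 3.10, 4.7 and Propositions 3.7, 3.11, 3.12, 4.8]. Here $s=(i,j)$ is an addable corner of $\mu$, $s^+=ts/q$, the $\tau$ are Kerov's transition weights, and $a$ runs over addable corners.

$$
\pi_0\Psi_\mu^s=J_\mu,\qquad D\Psi_\mu^s=sJ_\mu,\qquad D(x_1\Psi_\mu^s)=q^{-j}J_{\mu+s},\tag{5.2}
$$

$$
J_\mu=\sum_a\tau_\mu^a\Psi_\mu^a,\qquad x_1\Psi_\mu^s=q^{-j}\sum_a\frac{a\,\tau_{\mu+s}^a}{a-s^+}\Psi_{\mu+s}^a,\tag{5.3}
$$

$$
\sum_a\tau_\mu^a=1,\qquad \sum_a\frac{a\,\tau_\mu^a}{\xi-a}=\frac{S_\mu(\xi)}{\xi-1},\qquad\sum_a\frac{a\,\tau^a_{\mu+s}}{a-s^+}=0.\tag{5.4}
$$

The definitions also give

$$
q^{-j}\theta_{v,w}(J_{\mu+s})=(s-v)\frac{u-ws}{u-s}\,\theta_{v,w}(J_\mu),\qquad
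T_{(\mu+s)\star\nu}(u)=T_{\mu\star\nu}(u)\,S_\nu(u/s).\tag{5.5}
$$

Let $b_0$ be the bilinear form on $\Lambda$ for which $b_0(J_\mu,J_\nu)$ is the right side of (5.1). Define $b_1$ on $\Lambda[x_1]$ by

$$
b_1(\Psi_\mu^s,\Psi_\nu^{s'})=b_0(J_\mu,J_\nu)\,\frac{(s-v)(s'-w)}{u-ss'}.
$$

Both forms are invariant under exchanging the two arguments together with $v\leftrightarrow w$.

First use the partial fraction expansion

$$
\frac{a-v}{(a-s^+)(\xi-a)}=\frac1{\xi-s^+}\Big(\frac{s^+-v}{a-s^+}+\frac{\xi-v}{\xi-a}\Big)
$$

at $\xi=u/s'$. With (5.3)–(5.5) it gives

$$
b_1(x_1\Psi_\mu^s,\Psi_\nu^{s'})=\theta_{v,w}(J_\mu)\,\theta_{w,v}(J_\nu)\,
\frac{(s-v)(u-ws)}{u-s}\cdot\frac{(s'-w)(u-vs')}{u-s'}\cdot\frac{T_{(\mu+s)\star(\nu+s')}(u)}{u-tss'/q}.
$$

This is invariant under $(\mu,s,v)\leftrightarrow(\nu,s',w)$. Hence $b_1(x_1f,g)=b_1(f,x_1g)$.

Next use $\xi\frac{a-w}{\xi-a}=(\xi-w)\frac a{\xi-a}-w$ at $\xi=u/s$. It gives

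$$
\begin{aligned}
u\,b_1(\Psi_\mu^s,J_\nu)&=b_0(J_\mu,J_\nu)\,(s-v)\Big(\frac{u-ws}{u-s}S_\nu(u/s)-w\Big)\\
&=b_0\big(q^{-j}J_{\mu+s}-w(s-v)J_\mu,\ J_\nu\big).
\end{aligned}
$$

By (5.2), it follows that

$$
u\,b_1(f,g)=b_0\big(D(x_1f)-wDf+vw\,\pi_0f,\ g\big)\qquad(f\in\Lambda[x_1],\ g\in\Lambda).
$$

Apply this and its mirror image to $b_1(x_1^kf,g)=b_1(f,x_1^kg)$, with $f,g\in\Lambda$. We obtain

$$
b_0\big((1-w\xi)Q(\xi)f,\ g\big)=b_0\big(f,\ (1-v\xi)Q(\xi)g\big).
$$

Taking logarithms as in Step 3 gives $b_0(f,g)=b_0(f\cdot\sigma_{v,w}g,1)$. Since $b_0(\,\cdot\,,1)=\theta_{v,w}$, this is (5.1). ∎

## 6. A nonsymmetric AFLT integral

Fix $\alpha,\beta,\gamma>0$ and integers $n\ge1$, $0\le m\le n$. Let $\mathbb E_m$ denote the average over $[0,1]^n$ with respect to Aomoto's weight [A],

$$
\prod_{i=1}^m(1-x_i)\prod_{i=1}^nx_i^{\alpha-1}(1-x_i)^{\beta-1}\prod_{i<j}|x_i-x_j|^{2\gamma}.
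$$

Put $t=q^\gamma$ and let $q\to1$. Then $H_i\to K_i$, and $E_\eta$ tends to a nonsymmetric Jack polynomial. So $P_A$ tends to a partially symmetric Jack function $P^\gamma_A$. Define $\bar b$ and $\bar s_i(A)$ by $[b]=q^{-\bar b}$ and $s_i(A)=q^{-\bar s_i(A)}$. Put

$$
h=\beta/\gamma-1,\qquad c=\alpha+\beta+(2n-2)\gamma,\qquad \bar\psi(y)=\frac{c+y-\gamma}{c+y}.
$$

We use two substitutions on $V_m$. The map $\varepsilon_y$ sends $x_i\mapsto1$ and $p_k\mapsto y$. The map $\varsigma$ sends $x_i\mapsto x_{m+1-i}$ and $p_k\mapsto p_k+h$. When $h$ is a nonnegative integer, $\varsigma$ reverses the first $m$ variables and appends $h$ variables equal to $1$.

**Theorem 3.** *Let $A,B$ have shapes $\mu,\nu$. As rational functions of $\alpha$ and $\beta$,*

$$
\begin{aligned}
\mathbb E_m\big[P_A^\gamma\cdot\varsigma P_B^\gamma\big]
={}&\varepsilon_n(P_A^\gamma)\,\varepsilon_{n+h}(P_B^\gamma)
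\prod_{b\in\mu}\frac{\alpha+(n-1)\gamma+\bar b}{c+\bar b}\prod_{b\in\nu}\frac{c-n\gamma+\bar b}{c+\bar b}
\prod_{b\in\mu,\ b'\in\nu}\frac{\bar\psi(\bar b+\bar b'+1)}{\bar\psi(\bar b+\bar b')}\\
&\times\prod_{i+j\le m}\bar\psi\big(\bar s_i(A)+\bar s_j(B)\big)\prod_{i=1}^m\frac{c-(i-1)\gamma}{c+\bar s_i(A)+\bar s_{m+1-i}(B)}.
\end{aligned}
$$

The case $m=0$ is the AFLT integral. The case $m=n$, $\beta=\gamma$ evaluates the integral of $E_\eta(x_1,\dots,x_n)E_\zeta(x_n,\dots,x_1)$ for any two nonsymmetric Jack polynomials.

*Proof.* Kadell's integral [K2] states that

$$
\mathbb E_0[P^\gamma_\lambda]=P_\lambda^\gamma(1^n)\prod_{b\in\lambda}\frac{\alpha+(n-1)\gamma+\bar b}{c+\bar b}.
$$

Hence the left side of the theorem is rational in $\alpha,\beta$, and it suffices to treat all large integers $h$. Take $M=n$, $N=n+h$, $v=t^M$ and $w=t^N$.

The functional $I(f)=\Pi_0^{-1}\langle f,1\rangle_0$ on $\mathbb F[x_1,\dots,x_n]$ is invariant under all $H_i$, so it factors through Hecke symmetrization. By (4.7), $I(P_\lambda)=\theta_{v,w}(P_\lambda)$. In particular, the values of $I$ are rational in $u$. Put $u=q^c$ and let $q\to1$. Then $I(P_\lambda)$ tends to the value in Kadell's integral, and normalized Hecke symmetrization tends to ordinary averaging. So $I\to\mathbb E_0$ on all polynomials.

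Iterating (4.3) with $g=1$ gives

$$
\frac{\langle f,1\rangle_m}{\langle1,1\rangle_m}=\frac{I\big(f\prod_{i\le m}(w-x_i)\big)}{I\big(\prod_{i\le m}(w-x_i)\big)}\ \longrightarrow\ \mathbb E_m[f].
$$

Divide (1.3) by $\prod_{i\le m}r(t^{i-1})=\Pi_0^{-1}\langle1,1\rangle_m$. Since $\sigma_{v,w}W_m\to\varsigma$, equation (4.7) shows that the left side tends to $\mathbb E_m[P_A^\gamma\cdot\varsigma P_B^\gamma]$. The right side tends, factor by factor, to the stated product. No limiting denominator vanishes, because $c$ is large. ∎

## 7. A factorized Pieri rule in every degree

We now work in $n$ variables. At $t=1$ the $L_i$ become the dilations $x_i\mapsto x_i/q$, whose joint spectrum is simple. So $E_\eta$ is regular at $t=1$ and specializes to $x^\eta$. In particular, we may define $\tilde E_\eta=E_\eta/\operatorname{ev}(E_\eta)$.

Let $G_d$ be the component of degree $d$ of

$$
G=\prod_{i=1}^n\frac{(t^{-n}x_i;q)_\infty}{(t^{1-n}x_i;q)_\infty}
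=\exp\sum_{k\ge1}\frac{t^{-nk}(t^k-1)}{k(1-q^k)}\,p_k.
$$

The polynomials $G_1,\dots,G_n$ generate the ring of symmetric polynomials. Put

$$
\Omega_\eta(y)=R_n(s(\eta);y)\prod_{b\in\eta^+}\prod_{j=1}^n\psi([b]y_j),\qquad
y(\zeta)=\big(s_n(\zeta)^{-1},\dots,s_1(\zeta)^{-1}\big).
$$

**Theorem 4.** *For every $d\ge0$ and every composition $\eta$,*

$$
G_d\,\tilde E_\eta=\sum_{|\zeta|=|\eta|+d}\left.\frac{\Omega_\eta(y(\zeta))}{\Omega_\zeta(y(\zeta))}\right|_{u=t}\tilde E_\zeta .
$$

*Each ratio is a quotient of products of linear factors in $u$, and it is regular at $u=t$ after cancellation.*

*Proof.* Fix $\zeta$, choose $k\ge\max_i\zeta_i$, and put $\zeta'=(k-\zeta_n,\dots,k-\zeta_1)$. Then $s(\zeta')=q^{-k}t^{n-1}y(\zeta)$. Let $\chi(f)$ be the coefficient of $E_{(k^n)}=(x_1\cdots x_n)^k$ in the expansion of $f$ in the basis $E_\omega$.

By (F2), the span of the $E_\omega$ with given $\omega^+$ is stable under each $H_i$. Hence $\chi\circ H_i=\chi$. Also $\chi\circ L_1=q^{-k}\chi$, so $\chi\circ\rho=q^{-k}\chi$.

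*Orthogonality.* We first recover Cherednik's orthogonality relation in the form we need. The polynomial $(H_if)g-f(H_ig)$ is $tx_i-x_{i+1}$ times a polynomial symmetric in $x_i,x_{i+1}$. So $H_i$ acts on it by $-t$, and $\chi$ kills it.

Put $U=H_1\cdots H_{n-1}$. Then $W_n=UW_{n-1}$ and $L_n^{-1}=t^{1-n}\rho^{-1}U$. Also, $L_n$ commutes with $W_{n-1}$, and $\rho$ is a ring automorphism. Therefore

$$
\chi(L_1f\cdot W_ng)=q^{-k}\chi(f\cdot U\rho^{-1}W_ng)=q^{-k}t^{n-1}\chi(f\cdot W_nL_n^{-1}g).
$$

Using $H_iW_n=W_nH_{n-i}$ and the recursion defining the $L_i$, we get

$$
\chi(L_if\cdot W_ng)=q^{-k}t^{n-1}\chi(f\cdot W_nL_{n+1-i}^{-1}g)\qquad(1\le i\le n).
$$

Hence $\chi(\tilde E_\omega\cdot W_n\tilde E_{\zeta'})=0$ for $\omega\ne\zeta$. For $\omega=\zeta$ this value is nonzero, since it equals $1$ at $t=1$.

Put $Z(f)=\chi(Gf)$. By orthogonality, the coefficient of $\tilde E_\zeta$ in $G\tilde E_\eta$ is

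$$
Z(\tilde E_\eta\cdot W_n\tilde E_{\zeta'})\big/Z(\tilde E_\zeta\cdot W_n\tilde E_{\zeta'}).\tag{7.1}
$$

In the denominator only $G_0=1$ contributes, for degree reasons.

*Identification of $Z$.* The functional $Z$ is invariant under the $H_i$. By (F3) with $m=0$, the value $Z(\tilde E_\omega)$ depends only on $\omega^+$. For every polynomial $g$,

$$
G\cdot\rho\big((1-t^{-n}x_n)g\big)=\rho\big(G\,(1-t^{1-n}x_n)g\big).
$$

Apply $\chi$ with $g=H_{n-1}\cdots H_1\tilde E_\omega$. Then $\rho g=s_1(\omega)\tilde E_\omega$ and $t^{1-n}x_ng=\Phi_n\tilde E_\omega$. By invariance, $Z(g)=Z(\tilde E_\omega)$ and $Z(x_1\tilde E_\omega)=Z(\Phi_n\tilde E_\omega)$. With $u_0=t^nq^{-k}$, we obtain

$$
\big(u_0-s_1(\omega)/q\big)\,Z(\Phi_n\tilde E_\omega)=\big(u_0-t^ns_1(\omega)\big)\,Z(\tilde E_\omega).
$$

Since $\operatorname{ev}\circ\Phi_n=\operatorname{ev}$, we have $\Phi_n\tilde E_\omega=\tilde E_{(\omega_2,\dots,\omega_n,\omega_1+1)}$. This operation adds to $\omega^+$ the box of content $s_1(\omega)$. The factor on the left is nonzero, because the exponent of $t$ in $s_1(\omega)$ is less than $n$. By induction,

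$$
Z(\tilde E_\omega)=Z(1)\prod_{b\in\omega^+}\frac{u_0-t^n[b]}{u_0-[b]/q}.\tag{7.2}
$$

Moreover $Z(1)\ne0$, since $Z\neq 0$.

*Conclusion.* Take $M=N=m=n$ in Section 4, and put $Y(f)=\langle f,1\rangle_n/\langle1,1\rangle_n$. By (2.2),

$$
\mathcal K_n(s(\omega);y)=\Pi(1,t,\dots,t^{n-1};y)\,\Omega_\omega(y).
$$

Setting $y_j=t^{j-1}$ and telescoping gives

$$
Y(\tilde E_\omega)=\prod_{b\in\omega^+}\frac{u-t^n[b]}{u-[b]/q}.
$$

So $Y$ is regular at $u=u_0$, and by (7.2) it equals $Z/Z(1)$ there.

Since $m=n$, equation (4.2) moves every variable, so $\langle f\cdot W_ng,1\rangle_n=\langle f,g\rangle_n$. Hence

$$
\frac{Y(\tilde E_\eta\cdot W_n\tilde E_{\zeta'})}{Y(\tilde E_\zeta\cdot W_n\tilde E_{\zeta'})}
=\frac{\Omega_\eta(s(\zeta'))}{\Omega_\zeta(s(\zeta'))}.
$$

The left side is regular at $u=u_0$, with value (7.1). Finally, $\Omega_\eta(y)$ depends on $y$ and $u$ only through $y/u$, and $s(\zeta')/u_0=y(\zeta)/t$. ∎

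## References

[A] K. Aomoto, *Jacobi polynomials associated with Selberg integrals*, SIAM J. Math. Anal. 18 (1987).

[AFLT] V. A. Alba, V. A. Fateev, A. V. Litvinov, G. M. Tarnopolsky, *On combinatorial expansion of the conformal blocks arising from AGT conjecture*, Lett. Math. Phys. 98 (2011).

[ARW] S. P. Albion, E. M. Rains, S. O. Warnaar, *AFLT-type Selberg integrals*, Comm. Math. Phys. 388 (2021); arXiv:2001.05637.

[B1] W. Baratta, *Pieri-type formulas for the nonsymmetric Macdonald polynomials*, arXiv:0806.2695.

[B2] W. Baratta, *Further Pieri-type formulas for the nonsymmetric Macdonald polynomials*, arXiv:1008.0892.

[BF] T. H. Baker, P. J. Forrester, *Non-symmetric Jack polynomials and integral kernels*, arXiv:q-alg/9612003.

[C] I. Cherednik, *Nonsymmetric Macdonald polynomials*, Int. Math. Res. Not. (1995).

[CL] M. Concha, L. Lapointe, *The $m$-symmetric Macdonald polynomials*, arXiv:2311.12625.

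[FM] P. J. Forrester, D. S. McAnally, *Pieri-type formulas for the non-symmetric Jack polynomials*, Comment. Math. Helv. 79 (2004).

[G] B. Goodberry, *Type A partially-symmetric Macdonald polynomials*, arXiv:2311.12216.

[HJZ] R. Z. Huang, W. Jiang, Y. Zhou, *An AFLT-type generalization of the $q$-Baker–Forrester ex-conjecture*, arXiv:2609.05836.

[K1] K. W. J. Kadell, *An integral for the product of two Selberg–Jack symmetric polynomials*, Compositio Math. 87 (1993).

[K2] K. W. J. Kadell, *The Selberg–Jack symmetric functions*, Adv. Math. 130 (1997).

[La] L. Lapointe, *$m$-Symmetric functions, non-symmetric Macdonald polynomials and positivity conjectures*.

[M1] R. Mickler, *On the Nazarov–Sklyanin Lax operator for Macdonald functions*, arXiv:2610.12326.

[M2] R. Mickler, *Nazarov–Sklyanin Lax operators at higher rank*, arXiv:2611.20373.

[Ma] D. Marshall, *Symmetric and non-symmetric Macdonald polynomials*, arXiv:math/9812080.

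[MN] K. Mimachi, M. Noumi, *A reproducing kernel for nonsymmetric Macdonald polynomials*, arXiv:q-alg/9610014.

[NS1] M. Nazarov, E. Sklyanin, *Lax operator for Macdonald symmetric functions*, arXiv:1411.1315.

[NS2] M. Nazarov, E. Sklyanin, *Cherednik operators and Ruijsenaars–Schneider model at infinity*, arXiv:1703.02794.

[W] S. O. Warnaar, *$q$-Selberg integrals and Macdonald polynomials*, Ramanujan J. 10 (2005).
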